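\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\inp}[2]{\langle #1, #2 \rangle}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cs}{C$^{\ast}$-}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\title{Cylindrical kernels and the continuum limit of lattice gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Arici, Stienstra and van
Suijlekom that the limit observable algebra of a lattice gauge theory is the
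\Cs algebra of the limit pair groupoid, and that both are algebras of compact
operators. All three algebras are completions of the algebra of finite-rank
cylindrical kernels, which is a union of matrix algebras and so has only one
\Cs norm. The argument needs no structure theory of groupoid \Cs algebras, no
decomposition of graph refinements and no countability hypothesis. It covers
the gauge-reduced system as well.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Lattice gauge theory, which goes back to Wilson \cite{Wil74} and in Hamiltonian
form to Kogut and Susskind \cite{KS75}, keeps of a connection only its parallel
transports along the edges of a finite graph. Each graph $\Lambda_i$ then has a
compact configuration space $\cK_i$, and one returns to the continuum by passing
to ever finer graphs. The limit space $\cK_\infty$, its measure $\mu_\infty$ and
its Hilbert space were studied by Ashtekar and Lewandowski \cite{AL95} and by
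Baez \cite{Bae96}.

Arici, Stienstra and van Suijlekom \cite{ASvS} carried this over to the
observable algebras $A_i=B_0(L^2(\cK_i))$, where $B_0$ stands for the compact
operators. Their main theorem \cite[Section 4]{ASvS} states that
\begin{equation}
\label{eq:main}
C^*(\cK_\infty\times\cK_\infty)\;\simeq\;\varinjlim_i A_i\;\simeq\;
B_0(L^2(\cK_\infty,\mu_\infty)),
\end{equation}
with the full \Cs algebra of the pair groupoid on the left. Their proof checks
consistency of the measures on elementary refinements, invokes Prokhorov's
theorem, identifies the direct limit of the Hilbert spaces, and shows that $B_0$
commutes with that limit. It then quotes the isomorphism
$C^*(X\times X)\simeq B_0(L^2(X))$ from groupoid theory. For second countable
$X$ this last fact is contained in the structure theorem for transitive
groupoids \cite[Theorem 3.1]{MRW87}, which rests on the disintegration of
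representations; see \cite{BHM18} for such tools without countability. Austin
and Georgescu \cite[Theorem A]{AG19} later proved that full groupoid \Cs algebras
turn suitable inverse limits into direct limits. Their result is far more
general, but to deduce \eqref{eq:main} from it one still has to identify the
algebra of a pair groupoid with the compact operators.

In this paper we obtain both isomorphisms in \eqref{eq:main} from one
observation. Take the span of the kernels $f(x)\overline{g(y)}$, where $f$ and
$g$ are continuous functions that depend on a single finite graph. This span is
dense in each of the three algebras, and by Gram--Schmidt each of its elements
lies in a matrix algebra, where there is no choice of \Cs norm. The consistency
of the measures, in turn, follows directly from gauge invariance. We use no
result of \cite{ASvS} or of groupoid theory. Besides basic facts on Haar measure
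and Hilbert spaces, we need the theorems of Tychonoff, Stone--Weierstrass and
Riesz--Markov, and the fact that an injective $^*$-homomorphism of \Cs algebras
is isometric \cite[Theorem 3.1.5]{Mur90}.

The individual devices are classical. Uniqueness of the norm on a union of
matrix algebras is basic to Glimm's work \cite{Gli60}, and the use of finite-rank
kernels to determine a \Cs norm is familiar from proofs of the Stone--von Neumann
theorem (cf.\ \cite{Rie72} and \cite[Appendix C]{RW98}). The construction of
$\mu_\infty$ from cylindrical functions is that of \cite{AL95}, and rank-one
operators are used for the direct limit in \cite{ASvS} too. Our contribution is
to let one algebra of kernels handle the groupoid norm and the limit together.

Section \ref{sec:system} sets up the theory on one graph, and Section
\ref{sec:refinements} compares different graphs. Section \ref{sec:limit}
contains the proof of \eqref{eq:main} and of its reduced version, followed by a
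brief outlook.

\section{The system on a finite graph}
\label{sec:system}

\noindent
We first recall the objects that occur in \eqref{eq:main}, following
\cite{ASvS}.

\subsection{Configurations and gauge transformations}

Fix a compact Lie group $G$. A \emph{graph} $\Lambda=(\Lambda^0,\Lambda^1)$ is
finite, oriented and connected, without loops or multiple edges, and has source
and target maps $s,t\colon\Lambda^1\to\Lambda^0$. Its configuration space is
$\cK=G^{\Lambda^1}$, with normalized Haar measure $\mu$. The gauge group
$\cG=G^{\Lambda^0}$ acts on $\cK$ by
\[
(g\cdot a)_e=g_{s(e)}\,a_e\,g_{t(e)}^{-1}.
\]
This action preserves $\mu$, since Haar measure on a compact group is
bi-invariant.

\subsection{Kernels and the pair groupoid}

By a \emph{compact probability space} we mean a compact Hausdorff space $X$ with
a Radon probability measure $\mu$ of full support. The pair groupoid $X\times X$
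carries the Haar system $(\delta_x\times\mu)_{x\in X}$. Its convolution algebra
is $C(X\times X)$, with
\[
(h*k)(x,y)=\int_X h(x,z)k(z,y)\dd\mu(z),\qquad h^*(x,y)=\overline{h(y,x)}.
\]
(In \cite{ASvS} the two variables are written in the opposite order.) The
\emph{full groupoid \Cs algebra} $C^*(X\times X)$ is the separated completion
for $\|h\|_{\max}=\sup_\pi\|\pi(h)\|$, where $\pi$ runs over the
$^*$-representations that are contractive for the norm
\[
\|h\|_I=\max\Big\{\sup_x\int_X|h(x,y)|\dd\mu(y),\
\sup_y\int_X|h(x,y)|\dd\mu(x)\Big\}.
\]
By Cauchy--Schwarz, the regular representation
$(T_h\psi)(x)=\int_X h(x,y)\psi(y)\dd\mu(y)$ on $L^2(X)$ is one of these. Since
$\|h\|_I\le\|h\|_\infty$, we get
\begin{equation}
\label{eq:norms}
\|T_h\|\le\|h\|_{\max}\le\|h\|_\infty .
\end{equation}
We shall need nothing else about the full norm.

For $f,g\in C(X)$ put $[f,g](x,y)=f(x)\overline{g(y)}$. With inner products
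linear in the second variable, we have
\begin{equation}
\label{eq:rules}
[f,g]*[f',g']=\inp{g}{f'}\,[f,g'],\qquad [f,g]^*=[g,f],\qquad
T_{[f,g]}=\theta_{f,g},
\end{equation}
where $\theta_{f,g}$ is the operator $\psi\mapsto\inp{g}{\psi}f$.

\section{Refinements}
\label{sec:refinements}

\subsection{Graphs and measures}

\begin{defi}[\cite{ASvS}]
A \emph{refinement} $\iota\colon\Lambda_i\to\Lambda_j$ consists of an injection
$\iota\colon\Lambda_i^0\to\Lambda_j^0$ and, for each $e\in\Lambda_i^1$, an
oriented path $\iota(e)$ in $\Lambda_j$ from $\iota(s(e))$ to $\iota(t(e))$, such
that the paths of distinct edges have no edge in common.
\end{defi}

\noindent
A refinement gives a continuous map
\[
R_{i,j}\colon\cK_j\to\cK_i,\qquad R_{i,j}(a)_e=a_{e_1}\cdots a_{e_n}
\quad\text{for }\iota(e)=(e_1,\dots,e_n).
\]
Refinements are composed by substituting paths for edges, and then
$R_{i,k}=R_{i,j}\circ R_{j,k}$. Gauge transformations cancel at the intermediate
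vertices of a path, so that
\begin{equation}
\label{eq:equivariance}
R_{i,j}(g\cdot a)=(g\circ\iota)\cdot R_{i,j}(a)\qquad(g\in\cG_j,\ a\in\cK_j).
\end{equation}

\begin{lem}
\label{lem:haar}
For every refinement, $(R_{i,j})_*\mu_j=\mu_i$.
\end{lem}

\begin{proof}
Regard the $R_{i,j}(a)_e$, $e\in\Lambda_i^1$, as random variables on
$(\cK_j,\mu_j)$. They depend on disjoint sets of coordinates, so they are
independent. Fix $e$ and $c\in G$. The two ends of $\iota(e)$ are distinct, so by
\eqref{eq:equivariance} the gauge transformation equal to $c$ at $\iota(s(e))$
and to $1$ elsewhere multiplies $R_{i,j}(a)_e$ on the left by $c$. As it
preserves $\mu_j$, the law of $R_{i,j}(a)_e$ is left invariant, and hence is Haar
measure.
\end{proof}

\begin{rem}
The lemma allows the paths of two edges to cross at an interior vertex. Such a
refinement cannot be built by adding and subdividing edges, which are the
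elementary steps used in \cite{ASvS}.
\end{rem}

\subsection{Observable algebras}

From now on the graphs matter only through the following structure.

\begin{defi}
An \emph{exact system} is an inverse system $(X_i,R_{i,j})$, indexed by a
nonempty directed set $I$, of compact probability spaces $(X_i,\mu_i)$ and
continuous maps $R_{i,j}\colon X_j\to X_i$, $i\le j$, with
$(R_{i,j})_*\mu_j=\mu_i$.
\end{defi}

\noindent
By Lemma \ref{lem:haar}, the configuration spaces of any direct system of graphs
and refinements form an exact system.

In an exact system the maps $u_{i,j}\psi=\psi\circ R_{i,j}$ are isometries
$L^2(X_i)\to L^2(X_j)$. The \emph{observable algebras} $A_i=B_0(L^2(X_i))$
therefore form a direct system under the injective $^*$-homomorphisms
$v_{i,j}(b)=u_{i,j}\,b\,u_{i,j}^*$. Its limit $A_\infty=\varinjlim_i A_i$ is the
completion of the union of the $A_i$.

\section{Passing to the limit}
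\label{sec:limit}

\noindent
Fix an exact system. Let $X_\infty\subseteq\prod_i X_i$ be the compact space of
compatible families, with projections $R_i\colon X_\infty\to X_i$. A compatible
family of pairs is a pair of compatible families, so the inverse limit of the
groupoids $\sfG_i=X_i\times X_i$ is $\sfG_\infty=X_\infty\times X_\infty$.

The \emph{cylindrical functions} are the elements of
\[
D=\{f\circ R_i : i\in I,\ f\in C(X_i)\}.
\]
Since $I$ is directed, any finitely many of them come from a common index $i$.
Thus $D$ is a unital self-adjoint subalgebra of $C(X_\infty)$. It separates
points, so it is uniformly dense by Stone--Weierstrass.

For completeness we include the standard construction of the limit measure
(cf.\ \cite{AL95}).

\begin{prop}
\label{prop:measure}
There is a unique Radon probability measure $\mu_\infty$ on $X_\infty$ with
$(R_i)_*\mu_\infty=\mu_i$ for all $i$, and it has full support.
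\end{prop}

\begin{proof}
Each $R_{i,j}$ is onto, since its image is closed and has full measure. Hence
each $R_i$ is onto: for $x\in X_i$, the closed sets
\[
\Big\{a\in\prod_k X_k : a_i=x,\ a_k=R_{k,j}(a_j)\text{ for all }k\le j\Big\},
\qquad j\ge i,
\]
are nonempty and decrease with $j$, so by compactness they have a common point,
which lies in $R_i^{-1}(x)$.

It follows that $\ell(f\circ R_i)=\int f\dd\mu_i$ is a well-defined linear
functional on $D$: two representatives of a cylindrical function have the same
pull-back to a common $X_j$, and so the same integral. As $\|\ell\|=\ell(1)=1$,
it extends uniquely to a state on $C(X_\infty)$, and Riesz--Markov gives
$\mu_\infty$. Finally, a nonempty open subset of $X_\infty$ contains some
$R_i^{-1}(U)$ with $U\subseteq X_i$ nonempty and open, and this set has measure
$\mu_i(U)>0$.
\end{proof}

\noindent
Give $\sfG_\infty$ the Haar system defined by $\mu_\infty$, put
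$\cH_\infty=L^2(X_\infty,\mu_\infty)$, and let
$u_i\colon L^2(X_i)\to\cH_\infty$ be the isometry $\psi\mapsto\psi\circ R_i$.

\begin{thrm}
\label{thm:main}
For every exact system, the maps $h\mapsto T_h$ and
$v_i\colon b\mapsto u_i b u_i^*$ induce isomorphisms
\[
C^*(\sfG_\infty)\xrightarrow{\ \simeq\ }B_0(\cH_\infty)
\xleftarrow{\ \simeq\ }A_\infty .
\]
In particular, \eqref{eq:main} holds for every direct system of graphs and
refinements.
\end{thrm}

\begin{proof}
Let $F$ be the linear span of the kernels $[f,g]$ with $f,g\in D$.

\emph{Density.} Under the pointwise operations, $F$ is a unital self-adjoint
subalgebra of $C(\sfG_\infty)$ that separates points. So it is uniformly dense,
and by \eqref{eq:norms} it is dense in $C^*(\sfG_\infty)$. The space $T(F)$ is
spanned by the $\theta_{f,g}$ with $f,g$ in the dense subspace $D$ of
$\cH_\infty$, so its closure is $B_0(\cH_\infty)$. By \eqref{eq:norms}, $T$ thus
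extends to a $^*$-homomorphism $C^*(\sfG_\infty)\to B_0(\cH_\infty)$ with dense
range.

\emph{The groupoid algebra.} An element $h\in F$ is built from finitely many
cylindrical functions. Choose an orthonormal basis $f_1,\dots,f_n$ of their span;
the inner product is definite there because $\mu_\infty$ has full support. By
\eqref{eq:rules}, the $[f_p,f_q]$ are matrix units. They span a
finite-dimensional \Cs subalgebra of $C^*(\sfG_\infty)$ that contains $h$. On
this subalgebra $T$ is injective, because the $\theta_{f_p,f_q}$ are linearly
independent, and therefore isometric. So $\|T_h\|=\|h\|_{\max}$ for all $h\in F$.
By density, $T$ is an isomorphism.

\emph{The direct limit.} The $v_i$ are injective $^*$-homomorphisms with
$v_j\circ v_{i,j}=v_i$, so they embed $A_\infty$ isometrically in
$B_0(\cH_\infty)$. Since $v_i(\theta_{f,g})=\theta_{f\circ R_i,\,g\circ R_i}$,
the image contains the dense subspace $T(F)$. It is therefore all of
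$B_0(\cH_\infty)$.
\end{proof}

\noindent
These isomorphisms respect the finite stages, so the limit can be described in
terms of groupoids alone.

\begin{cor}
\label{cor:groupoids}
Pull-back of kernels makes the $C^*(\sfG_i)$ into a direct system isomorphic to
$(A_i,v_{i,j})$, and induces an isomorphism
$\varinjlim_i C^*(\sfG_i)\simeq C^*(\varprojlim_i\sfG_i)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} for a one-element index set gives
$T\colon C^*(\sfG_i)\simeq A_i$. Let $(R,v)$ be $(R_{i,j},v_{i,j})$ or
$(R_i,v_i)$. Then $T_{h\circ(R\times R)}=v(T_h)$ for all $h\in C(\sfG_i)$: both
sides are linear and continuous in $h$ for the uniform norm, and they agree on
the kernels $[f,g]$, whose span is dense. So $T$ turns the pull-backs into the
maps $v_{i,j}$ and $v_i$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
For any other Radon probability measure $\nu$ of full support on $\cK_\infty$,
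the one-element case of the theorem identifies the groupoid \Cs algebra with
$B_0(L^2(\nu))$. If $I$ is countable, then $\cK_\infty$ is metrizable and the
dimension of $L^2(\nu)$ is $\min(|\cK_\infty|,\aleph_0)$, so the choice of $\nu$
does not matter. In general it does. For nontrivial $G$, the finite substars of a
star with edge set $[0,1]$ give $\cK_\infty=G^{[0,1]}$, and $L^2(\mu_\infty)$ is
not separable. But $G^{[0,1]}$ has a countable dense subset, and hence an atomic
$\nu$ of full support with $L^2(\nu)$ separable.
\end{rem}

\subsection{Gauge reduction in the limit}

For a direct system of graphs, let $\pi_i\colon\cK_i\to\cG_i\backslash\cK_i$ be
the quotient map and put $\mu_i^\red=(\pi_i)_*\mu_i$. The orbit space is compact
Hausdorff because $\cG_i$ is compact, and $\mu_i^\red$ has full support because
$\pi_i$ is continuous and onto. By \eqref{eq:equivariance} there are continuous
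maps $R_{i,j}^\red$ with $R_{i,j}^\red\circ\pi_j=\pi_i\circ R_{i,j}$, and Lemma
\ref{lem:haar} gives
\[
(R_{i,j}^\red)_*\mu_j^\red=(\pi_i)_*(R_{i,j})_*\mu_j=\mu_i^\red .
\]
So the orbit spaces form an exact system, with limit
$(\cK_\infty^\red,\mu_\infty^\red)$ say. Theorem \ref{thm:main} now yields the
reduced statement of \cite{ASvS}.

\begin{cor}
For every direct system of graphs and refinements,
\[
C^*(\cK_\infty^\red\times\cK_\infty^\red)\;\simeq\;
\varinjlim_i B_0(L^2(\cG_i\backslash\cK_i))\;\simeq\;
B_0(L^2(\cK_\infty^\red,\mu_\infty^\red)).
\]
\end{cor}

\subsection{Outlook}

\noindent
The proof uses only exactness of the system, so the limit algebra consists of
compact operators for every consistent choice of measures of full support. The
reason is that the maps $v_{i,j}$ send rank-one operators to rank-one operators.
A richer limit algebra, of the kind that \cite{ASvS} ask for in connection with
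interacting dynamics, thus requires other connecting maps or larger algebras,
such as those of \cite{GR17}.

\begin{thebibliography}{99}

\bibitem{ASvS}
F.~Arici, R.~Stienstra and W.~D.~van Suijlekom,
\emph{Quantum lattice gauge fields and groupoid \Cs algebras},
arXiv:1705.03815 (2017).

\bibitem{AL95}
A.~Ashtekar and J.~Lewandowski,
\emph{Projective techniques and functional integration for gauge theories},
J. Math. Phys. \textbf{36} (1995), 2170--2191.

\bibitem{AG19}
K.~Austin and M.~C.~Georgescu,
\emph{Inverse systems of groupoids, with applications to groupoid \Cs algebras},
J. Funct. Anal. \textbf{276} (2019), 716--750; arXiv:1712.05237.

\bibitem{Bae96}
J.~C.~Baez, \emph{Spin networks in gauge theory},
Adv. Math. \textbf{117} (1996), 253--272.

\bibitem{BHM18}
A.~Buss, R.~Holkar and R.~Meyer,
\emph{A universal property for groupoid \Cs algebras. I},
Proc. London Math. Soc. \textbf{117} (2018), 345--375.

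\bibitem{Gli60}
J.~G.~Glimm, \emph{On a certain class of operator algebras},
Trans. Amer. Math. Soc. \textbf{95} (1960), 318--340.

\bibitem{GR17}
H.~Grundling and G.~Rudolph, \emph{Dynamics for QCD on an infinite lattice},
arXiv:1512.06319 (2015).

\bibitem{KS75}
J.~Kogut and L.~Susskind,
\emph{Hamiltonian formulation of Wilson's lattice gauge theories},
Phys. Rev. D \textbf{11} (1975), 395--408.

\bibitem{MRW87}
P.~S.~Muhly, J.~N.~Renault and D.~P.~Williams,
\emph{Equivalence and isomorphism for groupoid \Cs algebras},
J. Operator Theory \textbf{17} (1987), 3--22.

\bibitem{Mur90}
G.~J.~Murphy, \emph{\Cs Algebras and Operator Theory}, Academic Press, 1990.

\bibitem{RW98}
I.~Raeburn and D.~P.~Williams,
\emph{Morita Equivalence and Continuous-Trace \Cs Algebras},
Math. Surveys Monogr. \textbf{60}, Amer. Math. Soc., 1998.

\bibitem{Rie72}
M.~A.~Rieffel,
\emph{On the uniqueness of the Heisenberg commutation relations},
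Duke Math. J. \textbf{39} (1972), 745--752.

\bibitem{Wil74}
K.~G.~Wilson, \emph{Confinement of quarks},
Phys. Rev. D \textbf{10} (1974), 2445--2459.

\end{thebibliography}

\end{document}
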